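\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ru}[1]{\lceil #1\rceil}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
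\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title[Vanishing on log Calabi-Yau threefolds]{Kawamata-Viehweg vanishing for log Calabi-Yau threefolds in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Kawamata-Viehweg vanishing theorem on every non-klt log Calabi-Yau threefold whose characteristic exceeds an absolute constant. On klt log Calabi-Yau threefolds, we prove it in large characteristic for nef and big divisors of bounded Cartier index. The coefficients of the Calabi-Yau boundary are arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Kawamata-Viehweg vanishing has counterexamples in every positive characteristic, even among rational surfaces \cite{CT}. One hopes to recover it on varieties of Fano or Calabi-Yau type once the characteristic is large compared with the dimension. For log del Pezzo surfaces, this was achieved by Cascini, Tanaka, and Witaszek \cite{CTW}, and with the optimal bound by Arvidsson, Bernasconi, and Lacini \cite{ABL}. Kawakami \cite[Theorem A]{KawCY} then treated log Calabi-Yau surfaces $(X,B)$ with standard coefficients, for boundaries $\Delta$ supported on $B$.

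In dimension three, Jiang \cite{Jiang} has recently settled the case of Fano type. For threefolds of Calabi-Yau type, the closest results we know are those of Patakfalvi and Waldron \cite{PW} and of Kawakami and Tanaka \cite{KT}. The latter show that $H^1(X,\sO_X(-L))=0$ if $L$ is a nef and big Cartier divisor, $K_X$ is $\Q$-Cartier and not big, and $p>5$. On a klt threefold this group is dual to $H^2(X,\sO_X(K_X+L))$, so their theorem leaves open the vanishing of $H^1(X,\sO_X(K_X+L))$.

In this paper we extend Kawakami's theorem to dimension three, in all cohomological degrees. A \textit{log Calabi-Yau pair} is a projective lc pair $(X,B)$ with $K_X+B\equiv0$.

\begin{theo}\label{A}
There is an integer $p_0$ for which the following holds. Let $(X,B)$ be a log Calabi-Yau threefold over an algebraically closed field of characteristic $p>p_0$, and suppose that $(X,B)$ is not klt. Let $\Delta$ be any $\Q$-boundary such that $(X,\Delta)$ is klt, and let $D$ be a $\Q$-Cartier $\Z$-divisor such that $D-(K_X+\Delta)$ is nef and big. Then
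\[
H^i(X,\sO_X(D))=0\quad\text{for all }i>0.
\]
\end{theo}

\begin{rem}
There is no condition on the coefficients of $B$, on the support of $\Delta$, or on the Cartier index of $D$. If $(S,B_S)$ is any log Calabi-Yau surface, then Theorem \ref{A} applies to $S\times\PP^1$ with the boundary $B_S\times\PP^1+S\times\{0,\infty\}$. It therefore contains \cite[Theorem A]{KawCY} for klt pairs $(S,\Delta)$, without the hypotheses on coefficients and supports. The remaining cases of that theorem are covered by Proposition \ref{surface}.
\end{rem}

When $(X,B)$ is klt, our bound depends on a Cartier index.

\begin{theo}\label{B}
For every $r\in\Z_{>0}$ there is an integer $p(r)$ for which the following holds. Let $(X,B)$ be a klt log Calabi-Yau threefold over an algebraically closed field of characteristic $p>p(r)$. Let $0\le\Delta\le B$ have standard coefficients, with $r\Delta$ integral. Let $D$ be a $\Z$-divisor such that $A=D-(K_X+\Delta)$ is $\Q$-Cartier, nef and big, and $rA$ is numerically equivalent to a Cartier divisor. Then $H^i(X,\sO_X(D))=0$ for all $i>0$.
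\end{theo}

Together they give the classical form of the theorem on every klt threefold of Calabi-Yau type.

\begin{coro}\label{C}
Let $(X,B)$ be a log Calabi-Yau threefold with $X$ klt, and let $L$ be a nef and big Cartier divisor.
\begin{enumerate}
\item If $p>\max\{p_0,p(1)\}$, then $H^i(X,\sO_X(K_X+L))=0$ for $i>0$.
\item If $L$ is ample, $B$ has standard coefficients, $rB$ is integral, and $p>\max\{p_0,p(r)\}$, then $H^i(X,\sO_X(L))=0$ for $i>0$.
\end{enumerate}
\end{coro}

\begin{rem}\
\begin{enumerate}
\item We expect Theorem \ref{A} to hold for klt $(X,B)$ as well, but we do not prove this. The proof of Theorem \ref{B} needs the bound on the index in Lemmas \ref{slopes}--\ref{jets}.
\item Theorem \ref{A} uses Jiang's preprint through Theorem \ref{jiang}, and $p_0$ is not explicit. Theorem \ref{B} does not use that preprint.
\end{enumerate}
\end{rem}

\subsection{Sketch of the proofs}
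The proof in \cite{KawCY} lifts the pair to the Witt vectors. We do not construct liftings. The proof of Theorem \ref{A} has three steps.

\textbf{Step 1:} Change the model so that $D=K_X+\ru A$, where $A$ is nef and big, $\{-A\}\le B$, and $S=\rd B\ne0$.

\textbf{Step 2:} Increase $t$ in $A-tS$, keeping this divisor nef by an MMP. Each jump of the round-up is governed by a log Calabi-Yau surface, so the higher cohomology cannot decrease.

\textbf{Step 3:} On the boundary of the big cone we find a fibration over which $S$ is horizontal. Use a component of $S$ to prove vanishing on the base.

Subtracting multiples of a plt surface is the method of Hacon and Witaszek \cite{HW}; see also \cite{BK}. Jiang \cite{Jiang} uses the invariance of cohomology under the MMP, and a form of Step 2 for plt complements on threefolds of Fano type. Our Lemma \ref{wall} handles all lc boundaries at once.

For Theorem \ref{B}, we show that Frobenius is injective on $H^2(X,\sO_X(\rd{-A}))$, using the Cartier operator as in \cite{Hara}.

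\textbf{Step 1:} Bound the slopes of $T_X$, and deduce that a bounded multiple of $A$ separates tangent vectors at the general point of each relevant divisor.

\textbf{Step 2:} Use Jacobians of these sections to split cocycles of $1$-forms. The only obstruction left is a global $1$-form twisted by $-A$.

\textbf{Step 3:} Approximate a formal leaf of this form by an algebraic curve of bounded degree, and reach a contradiction by counting degrees on that curve. This step is modelled on the algebraicity criteria of Bost \cite{Bost} and Bogomolov and McQuillan \cite{BMc}.

\begin{notation}
We work over an algebraically closed field $k$ of characteristic $p>5$. Boundaries are effective $\Q$-divisors, and we follow \cite{Kol13} for singularities of pairs. Standard coefficients are the numbers $1-1/m$ with $m\in\Z_{>0}\cup\{\infty\}$. A \textit{contraction} is a projective morphism $f\colon X\to Z$ with $f_*\sO_X=\sO_Z$. We also write:
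\begin{itemize}
\item $H^i(X,D)=H^i(X,\sO_X(D))$ for a $\Z$-divisor $D$.
\item $H^i_\ad(X,A)=H^i(X,K_X+\ru A)$ for a $\Q$-divisor $A$. Note that $\ru A=A+\{-A\}$.
\item $\Omega^j(D)$ and $\Omega^1(\log\Sigma)(D)$ for the reflexive sheaves of (logarithmic) forms twisted by $D$.
\end{itemize}
\end{notation}

\section{Preliminaries}

\subsection{Threefold pairs}
We use the three-dimensional MMP freely \cite{HX,Bir,BW,Wal,HNT}, and in particular the following facts.
\begin{enumerate}
\item[(M1)] The negative extremal rays of a $\Q$-factorial klt pair $(X,\Gamma)$ are spanned by curves $R$ with $(K_X+\Gamma)\cdot R\ge-6$ \cite[Theorem 1.1]{BW}.
\item[(M2)] If $(X,\Gamma)$ is klt, $N$ is nef, and $N-(K_X+\Gamma)$ is nef and big, then $N$ is semiample. This also holds over a base \cite[Theorem 1.2]{BW}.
\item[(M3)] Every MMP for a klt pair terminates if its log canonical divisor is numerically equivalent over the base to an effective $\R$-divisor \cite[Theorem 1.6]{Wal}.
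\item[(M4)] A semiample $\Q$-divisor is $\Q$-linearly equivalent to an effective one which can be added to a given lc (resp.\ klt) boundary so that the pair stays lc (resp.\ klt) \cite[Theorem 1]{Tan}.
\end{enumerate}
If $K_X+B\equiv0$, then every step of any MMP is crepant for $(X,B)$.

\begin{thm}[{\cite[Theorem 3, Lemma 5, Theorem 19]{BK}}]\label{BK}
Let $(X,\Gamma)$ be a dlt threefold pair.
\begin{enumerate}
\item Let $h\colon W\to X$ be a log resolution and $D'\sim_{h,\Q}K_W+\Delta'$ a $\Z$-divisor, where $\Delta'\ge0$, $\rd{\Delta'}=0$, and $h_*\Delta'\le\Gamma$. Then $R^ih_*\sO_W(D')=0$ for $i>0$.
\item $X$ has rational singularities. If $D$ is a $\Z$-divisor and $D+\Delta$ is $\Q$-Cartier for some $0\le\Delta\le\Gamma$, then $\sO_X(D)$ is Cohen-Macaulay.
\item Suppose that $X$ is $\Q$-factorial, and let $E$ be a component of $\rd\Gamma$. Then $E$ is normal, and for each $\Z$-divisor $D$ there is an exact sequence
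\[
0\to\sO_X(K_X+D)\to\sO_X(K_X+E+D)\to\sO_E(K_E+D_E)\to0,
\]
where $D_E\sim_\Q D|_E+\Theta$ is a $\Z$-divisor and $0\le\Theta\le\Diff_E(0)$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{Jiang}}]\label{jiang}
There is an integer $p_1$ for which the following holds when $p>p_1$. Let $X$ be a projective threefold of Fano type, $(X,\Delta)$ a klt pair, and $D$ a $\Q$-Cartier $\Z$-divisor with $D-(K_X+\Delta)$ nef and big. Then $H^i(X,D)=0$ for $i>0$.
\end{thm}

\begin{lem}\label{push}
Let $(X,\Gamma)$ be a klt threefold pair, and let $A$ be a $\Q$-Cartier $\Q$-divisor with $\{-A\}\le\Gamma$. For a log resolution $h\colon W\to X$ we have
\[
Rh_*\sO_W(K_W+\ru{h^*A})=\sO_X(K_X+\ru A).
\]
Hence two such triples $(X,\Gamma,A)$ have the same groups $H^i_\ad$ if the pullbacks of $A$ to a common resolution agree.
\end{lem}
\begin{proof}
The higher direct images vanish by Theorem \ref{BK} (1). Write $K_W+\Gamma_W=h^*(K_X+\Gamma)$. If $\dv\varphi+K_X+\ru A\ge0$ on an open set, then $\dv\varphi+K_X+\Gamma+A\ge0$, and so $\dv\varphi+K_W+\Gamma_W+h^*A\ge0$. The coefficients of $\Gamma_W$ are less than one, so $\dv\varphi+K_W+\ru{h^*A}\ge0$. The other inclusion is clear.
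\end{proof}

\begin{defn}
A $\Z$-divisor $D$ on a projective $\Q$-factorial threefold $X$ is \textit{adjoint} if $D\sim_\Q K_X+\Delta$ with $(X,\Delta)$ klt and $\Delta$ big.
\end{defn}

By Kodaira's lemma and (M4), it is equivalent to require that $D-(K_X+\Delta')$ be ample, or just nef and big, for some klt pair $(X,\Delta')$.

\begin{lem}\label{mmp}
Let $D\sim_\Q K_X+\Delta$ be as in the definition. Let $X\dashrightarrow X'$ be a birational contraction to a projective $\Q$-factorial threefold such that the pushforward $(X',\Delta')$ is klt, for instance a $D$-MMP. Then the pushforward $D'$ is adjoint and $H^i(X,D)\cong H^i(X',D')$.
\end{lem}
\begin{proof}
Apply Lemma \ref{push} to $A=D-K_X-\Delta$, which is a rational multiple of a principal divisor.
\end{proof}

\subsection{Frobenius and differential forms}
Let $C$ denote the Cartier operator on closed rational $1$-forms. For a prime divisor $E$ with local equation $z$, let $w_E(\theta)$ be the largest $a$ such that $\theta\in z^a\Omega^1(\log E)$ at the generic point of $E$. Expanding in a $p$-basis that contains $z$ gives the following standard facts for closed $\theta$ (cf.\ \cite[Section 3]{Hara}).
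\begin{enumerate}
\item[(C1)] We have $w_E(C\theta)\ge w_E(\theta)/p$. If $\theta\in z^{pa}\Omega^1$, then $C\theta\in z^a\Omega^1$.
\item[(C2)] If $C\theta=0$, then $\theta=df$ with $\ord_Ef\ge w_E(\theta)$.
\end{enumerate}
For a $\Q$-divisor $A$ on a normal variety $X$, there is an exact sequence
\begin{equation}\label{frob}
0\to\sO_X(\rd{-A})\to F_*\sO_X(\rd{-pA})\xrightarrow{d}\sB_A\to0,
\end{equation}
where $\sB_A$ is the sheaf of rational forms that are locally $df$ with $f\in\sO_X(\rd{-pA})$.

\begin{lem}\label{tango}
Let $X$ be normal and projective of dimension at least two, and let $A$ be an ample $\Q$-Cartier $\Q$-divisor. If $H^1(X,\rd{-A})\ne0$, then $H^0(X,\sB_{p^eA})\ne0$ for some $e\ge0$.
\end{lem}
\begin{proof}
Otherwise \eqref{frob} embeds $H^1(X,\rd{-A})$ in $H^1(X,\rd{-p^eA})$ for all $e$. Up to twists by Cartier multiples of $A$, only finitely many reflexive sheaves occur here. So the last group vanishes for $e\gg0$ by the lemma of Enriques-Severi-Zariski.
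\end{proof}

By Kawakami's Bogomolov-Sommese vanishing theorem \cite[Theorem 1.2]{KawBS}, there is an integer $p_2$ with the following property. If $p>p_2$, $(Y,E)$ is a projective log smooth surface pair with $E$ reduced, and $K_Y+E$ is not big, then $\Omega^1_Y(\log E)$ contains no big line bundle. The surface statement that we need follows quickly. On normal surfaces we use Mumford's intersection numbers.

\begin{prop}\label{surface}
Let $p>p_2$, and let $S$ be a normal projective surface such that $-K_S$ is numerically equivalent to an effective $\Q$-divisor. Then $H^i_\ad(S,A)=0$ for $i>0$ and every nef and big $\Q$-divisor $A$.
\end{prop}
\begin{proof}
By duality it suffices to show that $H^1(S,\rd{-A})=0$. Let $\ru A=P+N$ be the Zariski decomposition. Then $N\le\{-A\}$, so $\ru P=\ru A$. Take a resolution $h\colon Y\to S$ on which the union $E$ of all curves orthogonal to $h^*P$ has simple normal crossings. It contains the support of $\{h^*P\}$. Since $(K_Y+E)\cdot h^*P=K_S\cdot P\le0$, the divisor $K_Y+E$ is not big.

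As $E$ is negative definite, we can subtract from $h^*P$ a small effective divisor supported on $E$ to get an ample $H$ with $\rd{-H}=\rd{-h^*P}$. Then $H^1(S,\rd{-A})\subset H^1(Y,\rd{-H})$. The latter vanishes by Lemma \ref{tango}, because $\sB_{p^eH}\subset F_*\Omega^1(\log E)(\rd{-p^{e+1}H})$ has no sections.
\end{proof}

\subsection{Slopes}
Let $L$ be a nef and big Cartier divisor on a normal projective threefold. We put $\deg G=G\cdot L^2/L^3$ and define slopes $\mu$ by this degree. Set
\[
\bar\mu_{\max}(\sE)=\lim_{e\to\infty} p^{-e}\mu_{\max}(F^{e*}\sE),
\]
and define $\bar\mu_{\min}$ similarly. When $L$ is ample, these numbers may be computed on a resolution.

\begin{thm}[{\cite[Theorem 5.1, Theorem 6.1, Corollary 6.2]{Lan04}}]\label{langer}
Let $W$ be a smooth projective threefold and $\sE$ a torsion-free sheaf of rank $s$.
\begin{enumerate}
\item $(2sc_2-(s-1)c_1^2)(\sE)\cdot L\ge-s^2(\bar\mu_{\max}-\mu)(\mu-\bar\mu_{\min})L^3$.
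\item $\bar\mu_{\max}$ is additive on tensor products, taken modulo torsion.
\item Both $\bar\mu_{\max}-\mu_{\max}$ and $\mu_{\min}-\bar\mu_{\min}$ are at most $\frac{s-1}p\max\{\bar\mu_{\max}(\Omega^1_W),0\}$.
\end{enumerate}
\end{thm}

\section{Proof of Theorems \ref{A} and \ref{B}}

In Subsections \ref{ss:wall} and \ref{ss:nonklt} we assume that $p>p_0:=\max\{5,p_1,p_2\}$.

\subsection{Subtracting the reduced boundary}\label{ss:wall}
We consider the following situation.
\begin{enumerate}
\item[($*$)] $X\to V$ is a contraction from a $\Q$-factorial threefold to an affine variety, possibly a point. The pair $(X,B)$ is lc and $K_X+B\equiv_V0$. The divisor $S=\rd B$ is nonzero and maps to a closed point $z\in V$, and $(X,B-S)$ is klt. Finally, $A$ is a $\Q$-divisor with $\{-A\}\le B$.
\end{enumerate}
Positivity is understood over $V$. Put $A_t=A-tS$. For every $t\in\Q$ we have $\{-A_t\}\le B-\epsilon S$ for some $\epsilon>0$, so $(X,\{-A_t\})$ is klt.

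\begin{lem}\label{wall}
In situation $(*)$, let $s<t$ be rational numbers such that $A_s$ and $A_t$ are nef and big. Then the natural map $H^i_\ad(X,A_t)\to H^i_\ad(X,A_s)$ is surjective for $i>0$.
\end{lem}
\begin{proof}
Choose $H\ge0$ with $A_t-H$ ample. Construct a $\Q$-factorial dlt modification $g\colon(Y,B_Y)\to(X,B)$ by running an MMP from a log resolution of $(X,B+H)$. Since $(X,B-S)$ is klt, $T=\rd{B_Y}$ is the support of $g^*S$. Let $H'$ be the part of $g^*H$ not supported on $T$. For small $\epsilon>0$, the steps of that MMP remain negative after adding $\epsilon$ times the strict transform of $H'$. Thus $(Y,B_Y+\epsilon H')$ is dlt.

As $X$ is $\Q$-factorial, there is an exceptional $P\ge0$ with $-P$ ample over $X$. For rational $0<\epsilon'\ll\epsilon\ll1$, put
\[
A^-=g^*(A_t-\epsilon H)-\epsilon'P,\qquad A^+=A^-+(1-\epsilon)(t-s)g^*S.
\]
Up to the term $-\epsilon'P$, these are the pullbacks of $(1-\epsilon)A_t+\epsilon(A_t-H)$ and $(1-\epsilon)A_s+\epsilon(A_t-H)$. Hence both are ample. They are obtained from $g^*A_t$ and $g^*A_s$ by subtracting small effective divisors, so $\ru{A^-}=\ru{g^*A_t}$ and $\ru{A^+}=\ru{g^*A_s}$. By Lemma \ref{push}, the map in the statement is $H^i_\ad(Y,A^-)\to H^i_\ad(Y,A^+)$.

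Join $A^-$ to $A^+$ by a polygonal path with rational vertices which increases one coefficient along $T$ at a time. If it stays close to the segment, it consists of ample divisors. The round-up changes only when we leave a point $A'$ at which the moving coefficient, say that of $E$, is an integer. It then increases by $E$. We have $E+\{-A'\}\le B_Y+\epsilon H'$, so $(Y,E+\{-A'\})$ is plt. By Theorem \ref{BK} (3), the cokernel of
\[
\sO_Y(K_Y+\ru{A'})\to\sO_Y(K_Y+E+\ru{A'})
\]
is $\sO_E(K_E+D_E)$, where $D_E\sim_\Q A'|_E+\Gamma$ and $0\le\Gamma\le\Diff_E(\{-A'\})$. In particular $\rd\Gamma=0$, so $D_E$ is the round-up of an ample $\Q$-divisor. The surface $E$ is projective, and $-K_E\equiv\Diff_E(B_Y-E)\ge0$. By Proposition \ref{surface}, the cokernel has no higher cohomology. Thus each of the finitely many changes induces a surjection on $H^i$ for $i>0$.
\end{proof}

\begin{prop}\label{scaling}
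In situation $(*)$, suppose that $A$ is nef and big, and let $\tau=\sup\{t\mid A_t\text{ is big}\}$. There are a birational contraction $X\dashrightarrow X'$ over $V$ preserving $(*)$ and a number $t'<\tau$ with the following properties.
\begin{enumerate}
\item For rational $t\in[t',\tau)$, the pushforward $A'_t$ is nef and big, and $H^i_\ad(X,A)$ is a quotient of $H^i_\ad(X',A'_t)$ for $i>0$.
\item If $\dim V>0$, then $\tau=\infty$. Otherwise $\tau\in\Q$ and $A'_\tau$ is not big.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly $\tau>0$, and $\tau=\infty$ exactly when $\dim V>0$. We run a $(K_X+B-S)$-MMP, starting with $X_0=X$ and $t_0=0$. Suppose that $A_{t_j}$ is nef on $X_j$, and let $t_{j+1}\ge t_j$ be the supremum of the $t$ for which $A_t$ is nef on $X_j$. The $S$-positive extremal rays are spanned by curves $R$ with $0<S\cdot R\le6$ by (M1). Hence the ratios $A_{t_j}\cdot R/S\cdot R$ have bounded denominators. So if $t_{j+1}$ is finite, it is rational and $A_{t_{j+1}}$ vanishes on such a ray. If $t_{j+1}<\tau$, we contract or flip this ray to get $X_{j+1}$. This preserves $(*)$, because the step is crepant for $B$ and keeps the pair with boundary $B-S$ klt.

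If $\dim V>0$, then $-S$ is linearly equivalent over $V$ to an effective divisor, and the process stops by (M3). If $V$ is a point, each step is negative for $A_\tau\equiv\tau(K_X+B-S+A/\tau)$. Here $B-S+A/\tau$ is $\R$-linearly equivalent to a big klt boundary. As $A_\tau$ is pseudo-effective, it is numerically equivalent to an effective divisor, and (M3) applies again. Moreover $A_\tau$ stays non-big, so the last threshold equals $\tau$.

Finally, $H^i_\ad(X_j,A_{t_{j+1}})\cong H^i_\ad(X_{j+1},A_{t_{j+1}})$ by Lemma \ref{push}. Thus (1) follows from Lemma \ref{wall}.
\end{proof}

As a first application we obtain a relative form of Theorem \ref{jiang}, by the method of \cite{HW} and \cite[Proposition 7]{BK}.

\begin{prop}\label{relative}
Let $f\colon X\to Z$ be a contraction of quasi-projective varieties, $(X,\Delta)$ a $\Q$-factorial klt threefold pair, and $D$ a $\Z$-divisor. If $-(K_X+\Delta)$ and $A=D-(K_X+\Delta)$ are $f$-nef and $f$-big, then $R^if_*\sO_X(D)=0$ for $i>0$.
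\end{prop}
\begin{proof}
If $Z$ is a point, this is Theorem \ref{jiang}. Otherwise, assume that $Z$ is affine and fix a closed point $z$. Take a log resolution $h\colon W\to X$ with $\mathfrak m_z\sO_W=\sO_W(-G)$, and write $K_W+\Delta_W=h^*(K_X+\Delta)$. Let $\Gamma$ be a reduced simple normal crossing divisor containing the supports of $G$ and $\Delta_W$. Choose $\lambda>0$ so that the largest coefficient of $\Delta_W+\lambda G$ is one. The divisor $-\lambda G-h^*(K_X+\Delta)$ is semiample. By (M4), it is $\Q$-linearly equivalent to some $M\ge0$ with $(W,\Gamma+2M)$ lc. Put $B=\Delta+h_*(\lambda G+M)$. Then $K_X+B\sim_\Q0$, the pair $(X,B)$ is lc but not klt, and its lc centres lie over $z$.

On a $\Q$-factorial dlt modification we are in situation $(*)$, and $H^i_\ad$ is unchanged by Lemma \ref{push}. By Proposition \ref{scaling}, we may assume that $A_t$ is nef and big for all $t\ge0$. Then $-S$ is nef, so the support of $S$ is the whole fibre over $z$. Put $D=K_X+\ru A$ on this model. The maps $H^i(X,D-nS)\to H^i(X,D)$ are surjective for $n>0$ by Lemma \ref{wall}. For each $m$ we have $\sO_X(D-nS)\subset\mathfrak m_z^m\sO_X(D)$ when $n\gg0$. The theorem on formal functions gives $H^i(X,D)_z=0$.
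\end{proof}

\subsection{The non-klt case}\label{ss:nonklt}
Proposition \ref{relative} applies whenever $D$ is adjoint and $-D$ is $f$-nef. We use it to treat the two situations in which the path $A_t$ can end.

\begin{lem}\label{nonpsef}
If an adjoint divisor $D$ is not pseudo-effective, then $H^i(X,D)=0$ for all $i$.
\end{lem}
\begin{proof}
By Lemma \ref{mmp}, we may assume that there is a Mori fibre space $f\colon X\to Z$ with $-D$ ample over $Z$. Then $f_*\sO_X(D)=0$, and Proposition \ref{relative} applies.
\end{proof}

\begin{lem}\label{fibration}
Let $(X,B)$ be a $\Q$-factorial log Calabi-Yau threefold, and let $f\colon X\to Z$ be a contraction with $\dim Z\le2$. Suppose that a component $E$ of $\rd B$ dominates $Z$ and that $k(E)/k(Z)$ is separable. If $D\sim_\Q f^*G$ is adjoint and $G$ is ample, then $H^i(X,D)=0$ for $i>0$.
\end{lem}
\begin{proof}
By Proposition \ref{relative}, $H^i(X,D)=H^i(Z,f_*\sO_X(D))$. We may assume that $\dim Z>0$ and $f_*\sO_X(D)\ne0$. Then $D$ is linearly trivial on the generic fibre. After changing $D$ and $G$ in their classes, we have $D=f^*G$ and $f_*\sO_X(D)=\sO_Z(\rd G)$.

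Replace $E$ by its normalisation, and let $g\colon E\to Z$ be the induced map. Adjunction gives a log Calabi-Yau pair $(E,B_E)$. Let $R\subset E$ be a curve whose coefficient $b_R$ in $B_E$ is less than one. The structure of plt surface singularities \cite[Sections 3.3 and 4.1]{Kol13} gives $m\in\Z_{>0}$ such that $b_R\ge1-1/m$ and $mD$ is Cartier at the generic point of the image of $R$. Thus
\begin{equation}\label{diff}
b_R\ge1-1/m\quad\text{and}\quad m\ord_R(g^*G)\in\Z.
\end{equation}
In particular, $\{g^*G\}\le B_E$.

We use the following observation. Let $E\to E'$ be a birational morphism over $Z$ to a normal projective surface, and let $B'$ and $G'$ be the pushforwards of $B_E$ and $g^*G$. The coefficients of $\Gamma=B'-\{G'\}$ lie in $[0,1]$, and
\[
\rd{G'}-K_{E'}-(1-\epsilon)\Gamma\equiv G'+\epsilon\Gamma.
\]
So if $G'+\epsilon\Gamma$ is nef and big for small $\epsilon>0$, then $H^i(E',\rd{G'})=0$ for $i>0$ by Proposition \ref{surface}.

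Let $E\to Z'\xrightarrow{\nu}Z$ be the Stein factorisation. If $\dim Z=2$, then $\deg\nu\le2$, since $B$ has degree at most two on the generic fibre of $f$. By the trace, $\sO_Z(\rd G)$ is a direct summand of $\nu_*\sO_{Z'}(\rd{\nu^*G})$. We conclude by the observation with $E'=Z'$.

Suppose that $\dim Z=1$. The dual of $H^1(Z,\rd G)$ consists of the rational forms $\theta$ with $\ord_z\theta+1>\ord_zG$ for all $z$. As $\nu$ is separable, such forms pull back injectively to forms with the same property for $\nu^*G$. So we may assume that $Z'=Z$. The general fibre of $g$ is then smooth of genus zero or one. In genus zero, contract fibre components to get $E'$ with irreducible fibres. Then $\Gamma$ is ample over $Z$, and the observation gives $H^1(Z,\rd G)\subset H^1(E',\rd{G'})=0$.

In genus one, let $l_z$ be the lc threshold of $g^*z$ with respect to $(E,B_E)$. We claim that $\{\ord_zG\}\le1-l_z$. This is clear if $l_z=0$. Otherwise, let $R$ be a component of $g^*z$, of multiplicity $n$. Then \eqref{diff} gives $l_z\le1/(mn)$ and $mn\ord_zG\in\Z$, which proves the claim.

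Let $T\to Z$ be the relatively minimal smooth model. The crepant boundary on $T$ is vertical and numerically trivial over $Z$, so it is a combination $\sum\beta_zT_z$ of fibres. Let $m_z$, $e_z$, and $l^0_z$ be the multiplicity, the Euler number, and the lc threshold in $(T,0)$ of $T_z$. Then $l_z=l_z^0-\beta_z$. Kodaira's list of fibres gives $1-l^0_z\le1-1/m_z+e_z/12$, and Noether's formula gives $12\chi(\sO_T)\ge\sum e_z$. In the canonical bundle formula \cite[Theorem 2]{BM}, each multiple fibre, tame or wild, contributes at least $1-1/m_z$. Therefore
\begin{align*}
0&\ge\deg K_Z+\chi(\sO_T)+\sum(1-1/m_z)+\sum\beta_z\\
&\ge\deg K_Z+\sum(1-l_z)\ge\deg(K_Z+\{G\}).
\end{align*}
Hence $\deg\rd G>\deg K_Z$, and $H^1(Z,\rd G)=0$.
\end{proof}

\begin{prop}\label{nonklt}
Let $(X,B)$ be a $\Q$-factorial log Calabi-Yau threefold which is not klt. Then $H^i(X,D)=0$ for $i>0$ and every adjoint divisor $D$.
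\end{prop}
\begin{proof}
\textbf{Step 1: Reduction to $(*)$.}
Write $D\sim_\Q K_X+\Delta$ with $\Delta$ a big klt boundary. By Lemmas \ref{nonpsef} and \ref{mmp}, we may assume that $D$ is nef, hence semiample. For small $\delta>0$, run a $(K_X+\Delta+\delta B)$-MMP over the ample model of $D$. Lemma \ref{mmp} applies to it, so we may assume that $D+\delta B$ is semiample over that model. Then $D+\epsilon B$ is nef for small $\epsilon>0$. It is also big, since $D+B\equiv\Delta$. Put $A=D-K_X-(1-\epsilon)B$. The pair $(X,(1-\epsilon)B)$ is klt, and $H^i(X,D)=H^i_\ad(X,A)$.

By Lemma \ref{push} we may pass to a $\Q$-factorial dlt modification. We are now in situation $(*)$ with $V$ a point and $A$ nef and big. Moreover, $\{-A\}=(1-\epsilon)B$ away from $S$.

\textbf{Step 2: The end of the path.}
Replace $X$ by the model of Proposition \ref{scaling}, and redefine $D=K_X+\ru{A_{\tau-\delta}}$ for small $\delta>0$. It suffices to prove vanishing for this adjoint divisor. By Lemma \ref{nonpsef}, we may assume that it is pseudo-effective, and then $D\sim_\Q D_0\ge0$. Write $D=K_X+\Theta+A_\tau$. Then $\Theta\le B$, and $\Theta=(1-\epsilon)B$ away from $S$.

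Since $A_\tau-(K_X+B-\delta S)\equiv A_{\tau-\delta}$, the divisor $A_\tau$ is semiample by (M2). It defines a contraction $f\colon X\to Z$ with $\dim Z\le2$, and $S$ is $f$-nef and $f$-big. As $D_0+(B-\Theta)\equiv A_\tau$, no component of $D_0$ or of $B-\Theta$ dominates $Z$. In particular, $B=S$ over a dense open subset of $Z$.

\textbf{Step 3: A component of $S$ dominates $Z$ separably.}
This is clear if $\dim Z=0$. If $\dim Z=2$, any horizontal component works, since its degree is at most two. Suppose that $\dim Z=1$, with generic point $\eta$. Over the open set where $B=S$, apply Proposition \ref{relative} to $K_X+S$ with zero boundary. By duality on $X_\eta$ we get $H^1(X_\eta,-S_\eta)=0$, so $H^0(S_\eta,\sO_{S_\eta})=k(Z)$.

Take $a\in k(Z)\setminus k(Z)^p$. If all components of $S_\eta$ were inseparable over $k(Z)$, then $a^{1/p}$ would be a regular function on the normalisation of $S_\eta$. But $S_\eta$ is nodal \cite[Theorem 2.31]{Kol13}, hence weakly normal because $p>2$. Thus $a^{1/p}\in H^0(S_\eta,\sO_{S_\eta})=k(Z)$, a contradiction.

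\textbf{Step 4: Conclusion.}
Run a $D$-MMP. It does not contract the component found in Step 3, as that component is not in $D_0$. At the end, $D$ is $\Q$-linearly equivalent to the pullback of an ample divisor under a contraction onto a variety $Z^+$. No member of a multiple of $D$ dominates $Z$, so $k(Z^+)\subset k(Z)$. The subfield $k(Z^+)$ is algebraically closed in $k(Z)$. It either equals $k(Z)$ or has transcendence degree at most one, so the extension is separable. We conclude by Lemmas \ref{mmp} and \ref{fibration}.
\end{proof}

\subsection{The klt case}\label{ss:klt}
Fix $r$. Throughout this subsection, $(X,B)$ is a klt log Calabi-Yau threefold and $A$ is an ample $\Q$-Cartier $\Q$-divisor such that:
\begin{itemize}
\item $\Delta=\{-A\}$ has standard coefficients, $\Delta\le B$, and $r\Delta$ is integral;
\item $rA\equiv L$ for a Cartier divisor $L$.
\end{itemize}
The letter $c$ denotes positive constants that depend only on $r$, and \textit{bounded} means at most such a constant. We assume that $p$ is large in terms of the finitely many constants that occur.

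Degrees and slopes are taken with respect to $L$, and $v=L^3$. Let $\Sigma=\Supp\Delta$, so that $\Sigma\le2\Delta\le2B$. For $q=p^e$ with $e\ge0$, put
\[
M_q=\rd{-qA},\qquad\sE_q=\Omega^1(\log\Sigma)(M_q).
\]
Then $\deg M_q\le-q/r$. Since $\{-qA\}=\{q\Delta\}\le\Delta$, the sheaf $\sO_X(M_q)$ is Cohen-Macaulay by Theorem \ref{BK} (2).

The first lemma is the usual bend-and-break argument for foliations; compare \cite{Lan15}.

\begin{lem}\label{slopes}
We have $\mu_{\max}(T_X)\le7$. Hence $\deg B\le21$, and the slopes of $\Omega^1$ and $\Omega^2$ lie in $[-c,c]$. For sheaves of rank at most three, the differences in Theorem \ref{langer} (3) are at most $c/p$.
\end{lem}
\begin{proof}
Let $\sF\subset T_X$ be the maximal destabilising subsheaf, of slope $\mu$. Since $\deg T_X=\deg B\ge0$, we have $\mu\ge0$ and $\mu_{\max}(\Omega^1)\le2\mu$. Theorem \ref{langer} (3) gives $\bar\mu_{\max}(\Omega^1)\le4\mu$. So it suffices to prove $\mu\le7$, and we may assume that $\mu>0$.

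The same theorem gives $\mu_{\min}(F^*\sF)\ge(p-8)\mu$. By slopes, the maps $\bigwedge^2\sF\to T_X/\sF$ and $F^*\sF\to T_X/\sF$ given by the bracket and the $p$-th power vanish. Let $\pi\colon X\to Y$ be the quotient by $\sF$. Then $\pi^*K_Y=K_X-(p-1)c_1(\sF)$, and there is an ample Cartier divisor $L_Y$ with $\pi^*L_Y=pL$. Apply bend and break \cite[Theorem II.5.8]{Kol96} to the image of a general complete intersection curve. We obtain a rational curve $R\subset Y$ with
\[
1\le L_Y\cdot R\le\frac{6p}{(p-1)\deg\sF}.
\]
Thus $\mu\le\deg\sF\le7$.
\end{proof}

\begin{lem}\label{sections}\
\begin{enumerate}
\item If $H$ is an ample $\Q$-Cartier $\Q$-divisor with $\{-H\}\le\Sigma$ and $\deg H\ge1/r$, then $H^1(X,\rd{-H})=0$.
\item For some bounded $n>0$, we have $h^0(X,nL)\ge5v$ or $h^0(X,K_X+nL)\ge5v$.
\end{enumerate}
\end{lem}
\begin{proof}
For $q\ge p$, we have $\sB_{qH/p}\subset F_*\Omega^1(\rd{-qH}+\Sigma)$, and this sheaf has no sections by Lemma \ref{slopes}. So (1) follows from Lemma \ref{tango}.

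For (2), put $H=nL-K_X-B$ with $n\ge22$. Then $\rd{-qH}\equiv\rd{qB}$ modulo $p$, coefficient by coefficient. Hence $\sB_{qH/p}\subset F_*\Omega^1(\rd{-qH}+\rd{qB})$. The twist has degree at most $-q$, so we get $H^1(X,K_X-nL)=0$ in the same way. Together with (1) and duality, this gives $H^2(X,nL)=H^2(X,K_X+nL)=0$. Since $X$ has rational singularities, Riemann-Roch on a resolution $W$ yields
\begin{align*}
h^0(X,nL)+h^0(X,K_X+nL)&\ge\chi(X,nL)-\chi(X,-nL)\\
&=\frac{n^3v}3+\frac n6(K_W^2+c_2(W))\cdot L.
\end{align*}
Take a $\Q$-factorial terminal model $X_1\to X$ with $K_{X_1}$ nef over $X$. Choose $W\to X_1$ to be an isomorphism away from the finitely many singular points. By (M1), $K_{X_1}+6L$ is nef. As $K_X\cdot L^2\le0$, we get $K_W^2\cdot L=K_{X_1}^2\cdot L\ge-36v$. Theorem \ref{langer} (1) and Lemma \ref{slopes} give $(3c_2(W)-K_W^2)\cdot L\ge-cv$. So the right-hand side above is at least $(n^3/3-cn)v$, and (2) follows.
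\end{proof}

Call a prime divisor $E$ \textit{$b$-small} if it has coefficient at least one in an effective $\Q$-Cartier $\Q$-divisor numerically equivalent to $bL$. By Lemma \ref{sections} (2), there is a $b_0$-small divisor $E_0$ with $b_0$ bounded: in the second case, add $B$ to a member of $|K_X+nL|$. Put $\Sigma_E=\Supp(\Sigma+E)$.

\begin{lem}\label{jets}
For every $b$ there is an integer $n(b)$, depending only on $b$, such that the following hold for $n\ge n(b)$. If $E$ is $b$-small and $x\in E$ is general, then
\begin{enumerate}
\item $nL$ separates $1$-jets at $x$, and $|nL|$ defines a birational map;
\item $x$ is not a base point of $|nL-K_X-\Sigma_E|$.
\end{enumerate}
\end{lem}
\begin{proof}
After scaling, there is an effective $\Q$-Cartier $\Theta\equiv b'L$ with $b'\le b$ in which $E$ has coefficient one. Let $\beta<1$ be the coefficient of $E$ in $B$. Let $\widetilde E$ be the minimal resolution of the normalisation of $E$. Adjunction for $B+(1-\beta)\Theta$ gives
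\[
K_{\widetilde E}+\Xi\equiv(1-\beta)b'L,\qquad\Xi\ge0.
\]
Choose $x$ smooth on $X$ and on $E$, and outside $\Xi$ and the other components of $B+\Theta$.

Let $R$ be a curve of multiplicity $m>0$ at $x$. If $R\not\subset E$, then $m\le\Theta\cdot R\le bL\cdot R$. If $R\subset E$, then the genus formula and the Hodge index theorem on $\widetilde E$ give
\[
m(m-1)\le2+K_{\widetilde E}\cdot R+R^2\le2+bL\cdot R+(L\cdot R)^2.
\]
Since $L\cdot R\ge1$, the Seshadri constant of $L$ at $x$ exceeds $1/(b+4)$. By openness of ampleness, the same holds on a neighbourhood of $x$.

We now argue as in \cite{MS}. Let $N$ be a $\Z$-divisor and $\Gamma\ge0$ a $\Q$-divisor which near $x$ equals $aE$ with $a<1$. Suppose that $H=N-K_X-\Gamma$ is $\Q$-Cartier and $H\equiv sL$ with $s\ge8(b+4)$. For $q=p^e\gg0$, the trace
\[
F^e_*\sO_X(K_X+\rd{qH})\to\sO_X(N)
\]
is surjective at $x$, because $\ru{qa}<q$. It sends sections vanishing to order $4q$ into $\mathfrak m_x^2\sO_X(N)$. By Serre vanishing on the blow-up of $x$, the global sections of $K_X+\rd{qH}$ surject onto the quotient by $\mathfrak m_x^{4q}$. Hence $N$ separates $1$-jets at $x$. The same argument separates $1$-jets simultaneously at any two points of a dense open subset of $X$.

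For (1), take $N=nL$ and $\Gamma=B$. For (2), take $N=nL-K_X-\Sigma_E$ and $\Gamma=2B-\Sigma_E+\max\{0,1-2\beta\}\Theta$, which is effective because $\Sigma\le2B$.
\end{proof}

For a $b$-small $E$ and $n=n(b)$, choose $s_0,\dots,s_3\in H^0(X,nL)$ such that $s_0(x)\neq0$ and the $z_j=s_j/s_0$ are local coordinates at $x$. Choose $\sigma\in H^0(X,nL-K_X-\Sigma_E)$ with $\sigma(x)\ne0$. The forms $s_0^2dz_j$, $s_0^3dz_i\wedge dz_j$, and $s_0^4dz_1\wedge dz_2\wedge dz_3$ are regular twisted K\"ahler forms on $X$. So for each $\Z$-divisor $G$ we obtain a map
\[
\phi_E\colon\Omega^1(G+\Sigma_E)\to\sO_X(G+4nL)^{\oplus3},\qquad
\theta\mapsto(\sigma s_0^3\,\theta\wedge dz_{j+1}\wedge dz_{j+2})_{j\in\Z/3},
\]
which is an isomorphism at $x$. Its rational inverse is given by
\begin{equation}\label{inverse}
\theta=\iota^{-1}\sum_j\phi_E(\theta)_j\,s_0^2dz_j,\qquad
\iota=\sigma s_0^5\,dz_1\wedge dz_2\wedge dz_3\in H^0(X,6nL).
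\end{equation}
Let $J_E\in|6nL|$ be the divisor of $\iota$, and put $J=J_{E_0}$. From \eqref{inverse} we get the following.
\begin{enumerate}
\item[($\dagger$)] Every section of $\Omega^1(M_q+\Sigma)$ is locally a sum $\sum a_j\alpha_j$, where the $\alpha_j$ are K\"ahler differentials on $X$ and $\dv a_j\ge qA-J$.
\end{enumerate}

\begin{prop}\label{split}
Let $q\ge p$, and let $(\theta_{ij})$ be a \v Cech cocycle of closed forms in $\sE_q$ on an affine cover $(U_i)$. Then $\theta_{ij}=\omega_j-\omega_i$ for closed forms $\omega_i\in\sE_q(U_i)$.
\end{prop}
\begin{proof}
Let $E$ be $E_0$ or a component of $J$. Then $E$ is $b$-small with $b$ bounded; let $n=n(b)$. Put $H=qA-4nL$. We claim that
\[
H^1(X,\rd{-H}+\Sigma-\Sigma_E)=0.
\]
If $E\subset\Sigma$, this is Lemma \ref{sections} (1). Otherwise we also need that $\sO_X(\rd{-H})/\sO_X(\rd{-H}-E)$ has no nonzero section. As $H$ is integral along $E$, a sufficiently divisible power of such a section would be a nonzero section of an anti-ample line bundle $\sO_E(-mH)$. This proves the claim.

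Thus $\phi_E(\theta_{ij})$ is a coboundary. By \eqref{inverse}, we can write $\theta_{ij}=\omega^E_j-\omega^E_i$ with $\omega^E_i\in\Omega^1(M_q+J_E)(U_i)$, where $\omega_i^E$ lies in $\Omega^1(M_q+\Sigma)$ at the generic point of $E$. The differences $\omega^E_i-\omega_i^{E_0}$ glue to a section of $\Omega^1(M_q+J_E+J)$, which is zero by Lemma \ref{slopes}. So $\omega_i=\omega_i^E$ does not depend on $E$. It lies in $\Omega^1(M_q+\Sigma)$ in codimension one, and hence on all of $U_i$. The forms $d\omega_i$ glue to a section of $\Omega^2(M_q+2\Sigma)$, so they vanish too.

It remains to see that $\omega_i$ is logarithmic along each component $\{z=0\}$ of $\Sigma$. The coefficient $\alpha$ of $A$ along it lies in $1/m+\Z$ with $2\le m\le r<p$. Put $a=\ru{q\alpha}-1$. Then $ma=qm\alpha-s$ with $0<s<m$, so $p\nmid a$. Write $\omega_i=z^a\theta$ with $\theta$ regular. Closedness gives $a\,dz\wedge\theta=-z\,d\theta$. Hence $\theta\in z\Omega^1(\log\Sigma)$, as required.
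\end{proof}

\begin{prop}\label{form}
Let $\omega\in H^0(X,\sE_1)$ be locally of the form $C\omega_i$ for closed sections $\omega_i$ of $\sE_p$. Then $\omega=0$.
\end{prop}
\begin{proof}
Suppose that $\omega\ne0$.

\textbf{Step 1: A foliation.}
We have $M_1=-A-\Delta$ and $\Sigma-\Delta\le B$. So the kernel of $\omega\colon T_X\to\sO_X(M_1+\Sigma)$ has degree at least $1/r$. The kernel is involutive, since $\omega\wedge d\omega$ is a section of the divisor $K_X+\Sigma+2M_1$ of negative degree. Let $\sF$ be its maximal destabilising subsheaf, of rank $\ell\in\{1,2\}$. Then $\sF$ is involutive, and Lemma \ref{slopes} gives
\[
\bar\mu_{\min}(\sF)\ge\frac1{2r}-\frac cp\ge\frac1{4r},\qquad\mu_{\max}(T_X/\sF)\le c.
\]
Thus the $p$-th power map $F^*\sF\to T_X/\sF$ vanishes. Let $X\to Y$ be the quotient by $\sF$, and put $\KK=k(X)$ and $\KK_0=k(Y)$. Then $\omega\in\KK\,d\KK_0$.

\textbf{Step 2: The formal leaf imposes few conditions.}
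Let $I$ be the ideal of the diagonal in $X\times_YX$, and put $\Lambda=\Spec((\KK\otimes_{\KK_0}\KK)/I^p)$. This is a closed subscheme of $X_\KK$ supported at the tautological point $\delta$. It is isomorphic to $\Spec\KK[u_1,\dots,u_\ell]/(u_1,\dots,u_\ell)^p$. Let $\rho(n)$ be the rank of the restriction of $H^0(X,nL)\otimes_k\KK$ to $\Lambda$. We claim that
\begin{equation}\label{rho}
\rho(n)\le2(8rn)^\ell\quad\text{for all }n\ge1.
\end{equation}
Outside codimension two, the bundle $(\sO_X\otimes_{\sO_Y}\sO_X(nL))/I^p$ is filtered with graded pieces $S^j\sF^*\otimes\sO_X(nL)$ for $0\le j<p$. By Theorem \ref{langer} (2), the $j$-th piece has maximal slope at most $n-j/(4r)$. The subsheaf generated by $H^0(X,nL)$ has rank $\rho(n)$ and nonnegative degree. If its graded pieces have ranks $\rho_j\le(j+1)^{\ell-1}$, then
\[
0\le\sum_j\rho_j\Bigl(n-\frac j{4r}\Bigr)\le n\sum_{j<8rn}\rho_j-n\sum_{j\ge8rn}\rho_j.
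\]
This proves \eqref{rho}.

\textbf{Step 3: Equations of bounded degree.}
Multiply the sections from Lemma \ref{sections} (2) by one from Lemma \ref{jets}. We find a bounded $m$ such that $|mL|$ maps $X$ birationally onto a nondegenerate $X'\subset\PP^N$ with $N-3\ge v$. Fix a bounded $t$ such that
\begin{equation}\label{t}
\binom{t+3}4>(tm)^3+3,\qquad\binom{t+\ell+1}{\ell+1}>2(8rtm)^\ell.
\end{equation}
Let $X^+$ be the common zero set of the forms of degree $t$ that vanish on $X'$. We claim that $X'$ is an irreducible component of $X^+$.

Otherwise there is an irreducible fourfold $Q$ with $X'\subset Q\subset X^+$. Four general hyperplanes cut $Q$ in points that span a $\PP^{N-4}$. Applying the inequality $h_Q(s)-h_Q(s-1)\ge h_{Q\cap H}(s)$ for Hilbert functions four times, we get $h_Q(t)\ge(N-3)\binom{t+3}4$. On the other hand,
\[
h_Q(t)=h_{X'}(t)\le h^0(X,tmL)\le(tm)^3v+3,
\]
because the degree of a nondegenerate variety exceeds its codimension. This contradicts \eqref{t}.

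\textbf{Step 4: An algebraic curve close to the leaf.}
Regard $\Lambda$ as a subscheme of $X'_\KK$. Choose affine coordinates $x_1,\dots,x_N$ over $\KK$, centred at $\delta$, such that $x_1,\dots,x_\ell$ are coordinates on $\Lambda$ and $x_i|_\Lambda=0$ for $i\ge\rho(m)$. Put $u=x_1$. Let $\Gamma=\Lambda$ if $\ell=1$, and $\Gamma=\Lambda\cap\{x_2=0\}$ if $\ell=2$. Then $\Gamma=\Spec\KK[u]/(u^p)$, and $x_i|_\Gamma=y_i(u)$ for polynomials $y_i$ of degree less than $p$.

Let $\ell<i<\rho(m)$. By \eqref{rho} and \eqref{t}, some nonzero polynomial of degree at most $t$ in $x_1,\dots,x_\ell,x_i$ vanishes on $\Lambda$. If $\ell=2$, divide it by the largest possible power of $x_2$ and then set $x_2=0$. In either case we get $0\ne P_i\in\KK[u,x]$ of degree at most $t$ with $\ord_uP_i(u,y_i)\ge p-t$.

Let $\kappa$ be the separable closure of $\KK$. As $t<p$, the polynomial $P_i$ factors as $a(u)\prod(x-\xi)$ over $\kappa((u^{1/t!}))$. By Gauss's lemma, $\ord_ua+\sum\min\{0,\ord_u\xi\}\le t$. Hence some root $\xi_i$ satisfies
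\[
\ord_u(\xi_i-y_i)\ge\lambda:=p/t-2.
\]
For the other indices, put $\xi_i=y_i\in\{u,0\}$.

The Zariski closure $G'\subset\PP^N_\kappa$ of the arc $(\xi_i)$ is a geometrically integral curve. Its degree is bounded, because $t$ and $\rho(m)$ are. Its normalisation $G$ has bounded genus, so $G$ is smooth over $\kappa$ by Tate's theorem on genus change \cite{Tate}. Let $o\in G(\kappa)$ be the centre of the arc. A form of degree $t$ vanishing on $X'$ vanishes to order at least $\lambda$ at $o$, and hence on $G'$ by B\'ezout's theorem. Thus $G'\subset X^+_\kappa$. Since $\delta\in G'$, Step 3 gives $G'\subset X'_\kappa$.

We obtain a nonconstant map $G\to X_\kappa$. Its composite $\gamma\colon G\to X$ sends $o$ to the generic point. By construction,
\begin{equation}\label{close}
\ord_o(\gamma^*a-a)\ge1\ \text{ for }a\in\KK,\qquad
\ord_o(\gamma^*a-a)\ge\lambda\ \text{ for }a\in\KK_0.
\end{equation}
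The degree of $\gamma^*L$ on $G$ is positive and bounded. Indeed, the free part $M$ of $|mL|$ on a resolution satisfies $M^3\ge N-2\ge v$ and $M^2\cdot L\le m^2v$. So $4m^2M-L$ is big by Siu's inequality \cite[Theorem 2.2.15]{Laz}, whose proof works in any characteristic. As $\gamma$ is dominant, $\deg_G\gamma^*L\le4m^2\deg G'$.

\textbf{Step 5: Counting degrees on $G$.}
Consider the exact sequence of vector bundles
\[
0\to\Omega^1_{\kappa/k}\otimes_\kappa\sO_G\to\Omega^1_{G/k}\to\Omega^1_{G/\kappa}\to0.
\]
The first term remains a subbundle if we allow a logarithmic pole at a $\kappa$-point. The rational section $\gamma^*\omega$ of the middle term is nonzero, because its pullback to $o$ is $\omega$ by \eqref{close}.

Let $\bar\omega$ be its image in $\Omega^1_{G/\kappa}$. Since $\omega\in\KK\,d\KK_0$, it vanishes to order at least $\lambda-1$ at $o$ by \eqref{close}. If $\bar\omega\ne0$, then $\dv\bar\omega\ge\gamma^*(A-J)$ by ($\dagger$), and $o$ is not in the support of $\gamma^*(A-J)$. This gives $2g(G)-2\ge\lambda-c$, which is false for large $p$. So $\gamma^*\omega$ is a rational section of $\Omega^1_{\kappa/k}\otimes\sO_G$. Let $\varphi\in\kappa(G)$ be a nonzero coordinate of it in a basis of $\Omega^1_{\kappa/k}$.

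Let $y\in G$ be a closed point. If $y\notin\Supp\gamma^*J$, then ($\dagger$) gives $\ord_y\varphi\ge\ord_y\gamma^*A$. If $y\in\Supp\gamma^*J$, then $y$ has degree less than $p$ over the separably closed field $\kappa$, so it is a $\kappa$-point. Applying ($\dagger$) to $\omega_i$ near $\gamma(y)$ gives $w_y(\gamma^*\omega_i)\ge\ord_y\gamma^*(pA-J)$. The Cartier operator commutes with pullback, so (C1) yields
\[
\ord_y\varphi\ge w_y(\gamma^*\omega)\ge\ord_y\gamma^*(A-J/p).
\]
Hence $\dv\varphi\ge\gamma^*(A-J/p)$. But $A-J/p$ is ample for large $p$, so the right-hand side has positive degree. This is a contradiction.
\end{proof}

\begin{prop}\label{klt}
We have $H^i_\ad(X,A)=0$ for $i>0$.
\end{prop}
\begin{proof}
By duality, we must show that $H^j(X,M_1)=0$ for $j\le2$. This is clear for $j=0$, and it is Lemma \ref{sections} (1) for $j=1$. By Serre vanishing and duality, $H^2(X,M_q)=0$ for $q\gg0$. So by \eqref{frob} it suffices to show that $H^1(X,\sB_{qA})=0$ for all $q=p^e\ge1$.

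First, $\sB_{qA}$ is reflexive. At closed points it has depth at least two, because the other two terms of \eqref{frob} are Cohen-Macaulay. At all other points $(X,\Delta)$ is strongly $F$-regular, being klt with standard coefficients in dimension at most two \cite[Theorem 5.7]{ST}. There $\sO_X\to F_*\sO_X(\rd{p\Delta})$ splits. Since $M_{pq}\le pM_q+\rd{p\Delta}$, the sequence \eqref{frob} for $qA$ splits there too.

Let $(\theta_{ij})$ be a cocycle in $\sB_{qA}\subset F_*\sE_{pq}$. By Proposition \ref{split}, $\theta_{ij}=\omega_j-\omega_i$ with $\omega_i\in\sE_{pq}(U_i)$ closed. Since $C\theta_{ij}=0$, the forms $C\omega_i$ glue, and by (C1) they give a section of $\sE_q$. This section vanishes by Lemma \ref{slopes} if $q\ge p$, and by Proposition \ref{form} if $q=1$. By (C2), $\omega_i$ is a section of $\sB_{qA}$ in codimension one, and hence on $U_i$. So the cocycle is a coboundary.
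\end{proof}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{push}, we may replace $X$ by a small $\Q$-factorialisation. Then $D$ is adjoint, and Proposition \ref{nonklt} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By (M2), $A$ is semiample. Let $\pi\colon X\to X'$ be the birational contraction that it defines. Since $(X,B)$ is klt and $-(K_X+B)$ is $\pi$-nef and $\pi$-big, every Cartier divisor that is numerically trivial over $X'$ descends to a Cartier divisor on $X'$ (\cite[Theorem 1.3 and Remark 1.4]{Ber} together with \cite{ABL}). Apply this to a multiple of $K_X+B$ and to a Cartier divisor $L\equiv rA$. We see that $(X',\pi_*B)$ and $\pi_*A$ satisfy the assumptions of Subsection \ref{ss:klt}. By Lemma \ref{push} and Proposition \ref{klt},
\[
H^i(X,D)=H^i_\ad(X,A)=H^i_\ad(X',\pi_*A)=0\quad\text{for }i>0.\qedhere
\]
\end{proof}

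\begin{proof}[Proof of Corollary \ref{C}]
For (1), take $\Delta=0$ in Theorem \ref{A} or Theorem \ref{B}. For (2), take $\Delta=(1-\epsilon)B$ in Theorem \ref{A} if $(X,B)$ is not klt, and $\Delta=B$ in Theorem \ref{B} otherwise.
\end{proof}

\end{document}
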